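\documentclass[11pt]{amsart}
\usepackage[a4paper, margin=1.2in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{cite}

\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremaa}{Theorem A$^\prime$}
\newtheorem*{theoremb}{Theorem B}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathcal E}
\newcommand{\Orb}{\mathcal O}
\newcommand{\Is}{\operatorname{Iso}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sing}[1]{I_{#1}(\G)}
\numberwithin{equation}{section}

\title[A direct proof of the simplicity criteria]{A direct proof of the simplicity criteria for ample groupoid and inverse semigroup algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{ample groupoids, Steinberg algebras, inverse semigroups, simplicity, singular ideal}
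\subjclass[2020]{22A22, 16S99, 20M18, 20M25}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Steinberg and Szak\'acs that the algebra of an ample groupoid over a field is simple exactly when the groupoid is minimal and effective and there are no non-zero singular functions. We also prove their more general criterion for simplicity of the essential algebra. The groupoid need not be Hausdorff, second countable or topologically principal, and the proof uses only the definitions and elementary point-set topology.

The same method gives their description of the simple contracted inverse semigroup algebras. Finally, we show without Galois descent that simplicity of an ample groupoid algebra depends only on the characteristic and passes from positive characteristic to characteristic $0$.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives an elementary proof of the simplicity criterion of Steinberg and Szak\'acs~\cite{SS} for algebras of ample groupoids, and of its counterpart for inverse semigroups. The theorems are theirs, and our contribution is to simplify the proofs.

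Steinberg~\cite{St10} associated an algebra $K\G$ to each ample groupoid $\G$ and field $K$. When $\G$ is Hausdorff, $K\G$ is simple if and only if $\G$ is minimal and effective. This was shown by Brown \textit{et al.}~\cite{BCFS} over $\mathbb C$, and by Clark and Edie-Michell~\cite{CE} and Steinberg~\cite{St16} over any field. If $\G$ is not Hausdorff, then $K\G$ may contain non-zero \emph{singular} functions, that is, functions whose support has empty interior. Clark \textit{et al.}~\cite{CEPSS} proved that these are the only further obstruction to simplicity when $\G$ is second countable; Nekrashevych~\cite{Nek} had earlier obtained a closely related result. Both works need units with trivial isotropy. Steinberg and Szak\'acs constructed minimal effective groupoids without any such units, and they settled the general case.

\begin{theorema}
The algebra $K\G$ of an ample groupoid $\G$ over a field $K$ is simple if and only if $\G$ is minimal, $\G$ is effective and $0$ is the only singular function in $K\G$.
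\end{theorema}

The singular functions form an ideal $\sing K$, and $K\G/\sing K$ is called the essential algebra. Its simplicity is governed by topological freeness, a weakening of effectiveness used by Kwa\'sniewski and Meyer~\cite{KM} for essential $C^*$-algebras. The following is also from~\cite{SS}.

\begin{theoremaa}
For any ample groupoid $\G$ and field $K$, the algebra $K\G/\sing K$ is simple if and only if $\G$ is minimal and topologically free.
\end{theoremaa}

The only proof of these theorems in full generality that we know of is the original one. It realizes $\G$ as the tight groupoid of a Boolean inverse semigroup and presents $K\G$ as a quotient of the semigroup algebra. It then translates singularity and each hypothesis on $\G$ into semigroup terms, and applies a uniqueness theorem for inverse semigroup algebras, proved by an induction on supports with several cases. In later work, Brix \textit{et al.}~\cite{BGHL} use Hausdorff covers to study the $C^*$-algebraic question under a countability assumption, but quote Theorem~A for Steinberg algebras. Steinberg~\cite{St26} shows, for general crossed products, that the centralizer of the diagonal detects ideals, and deduces simplicity for minimal effective groupoids in the Hausdorff case.

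Our proof stays inside $K\G$ and rests on two observations. The first is that if $\G$ is topologically free and $U$ is a compact local bisection, then any non-empty open set of units contains a non-empty compact open set $W$ with
\[WUW=W\quad\text{or}\quad WUW=\emptyset.\]
Hence every element of $K\G$ can be compressed to a scalar multiple of some $\chi_W$, and the scalar is found by evaluating at a point of $W$. Compression is an old device. In the Hausdorff case one splits off the restriction of a function to the unit space and compresses the rest to zero; see~\cite[Lemma~3.1]{BCFS} and~\cite[Proposition~3.3]{St16}. In~\cite[Lemma~3.10 and Theorem~3.11]{CEPSS}, the closest precursor of our argument, one translates a function to the unit space and compresses it around a unit with trivial isotropy, found by the Baire category theorem. We borrow the translation step. Because we allow both of the alternatives above and do not ask $W$ to contain a given point, we need neither the splitting nor the special unit.

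The second observation is that singular functions act as zero on the locally constant functions on the unit space. With this in hand, the orbit argument of~\cite{BCFS} and~\cite[Theorem~3.5]{St16} for necessity applies to the essential algebra too. A related representation of the essential algebra appears, for self-similar groups, in~\cite{SS2}.

The first observation has an analogue for congruence-free inverse semigroups. It leads to an equally short proof of the answer given in~\cite{SS} to a question of Munn.

\begin{theoremb}
The contracted algebra $K_0S$ of an inverse semigroup $S$ with zero over a field $K$ is simple if and only if $S$ is congruence-free and $0$ is the only singular element of $K_0S$.
\end{theoremb}

Section~\ref{s:prelim} fixes the definitions. Section~\ref{s:groupoid} contains the entire proof of Theorems~A and~A$^\prime$. Section~\ref{s:semigroup}, which is independent of it, proves Theorem~B. In Section~\ref{s:field} we recover the assertions of~\cite[Theorem~C]{SS} on change of field. We do not revisit the examples that make up the rest of that theorem.

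\section{Ample groupoids and inverse semigroups}\label{s:prelim}

Throughout, $K$ is a field, ideals of algebras are two-sided algebra ideals, and simple algebras are non-zero. Accordingly, our groupoids are non-empty and our semigroups with zero have a non-zero element.

\subsection{Ample groupoids and their algebras}
A topological groupoid $\G$ is \emph{ample} if its domain and range maps $d,r$ are local homeomorphisms and its unit space $\G^0$ is Hausdorff with a basis of compact open sets. Then $\G^0$ is open in $\G$. A \emph{local bisection} is an open subset of $\G$ on which $d$ and $r$ are injective. The set $\Gamma$ of compact local bisections is a basis for the topology and is closed under setwise products and inverses. We write $\E$ for the set of \emph{non-empty} compact open subsets of $\G^0$. For $U\in\Gamma$ and $W\in\E$, the set $WUW$ consists of the arrows of $U$ with both domain and range in $W$.

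The \emph{orbit} of a unit $x$ is $r(d^{-1}(x))$, and $\G$ is \emph{minimal} if every orbit is dense in $\G^0$. Put $\Is(\G)=\{\gamma\in\G: d(\gamma)=r(\gamma)\}$. One calls $\G$ \emph{effective} if the interior of $\Is(\G)$ is $\G^0$, and \emph{topologically free} if $\Is(\G)\setminus\G^0$ has empty interior. The former condition implies the latter.

The \emph{Steinberg algebra} $K\G$ is the span in $K^{\G}$ of the characteristic functions $\chi_U$ with $U\in\Gamma$. Its product is the convolution
\[(fg)(\gamma)=\sum_{\alpha\beta=\gamma}f(\alpha)g(\beta),\]
so that $\chi_U\chi_V=\chi_{UV}$; see~\cite{St10} for these basic facts. Put $\supp(f)=\{\gamma: f(\gamma)\neq0\}$. A function $f\in K\G$ is \emph{singular} if $\supp(f)$ has empty interior, and $\sing K$ denotes the set of singular functions.

\subsection{Inverse semigroups and their algebras}
In an \emph{inverse semigroup} $S$, each element $s$ has exactly one $s^*$ satisfying $ss^*s=s$ and $s^*ss^*=s^*$. One has $(st)^*=t^*s^*$, the idempotents commute, and $s^*s$ and $s^*es$ are idempotent whenever $e$ is; see~\cite{Lawson}. The set $E(S)$ of idempotents is ordered by $f\leq e$ if $fe=f$, and we use the symbol $\leq$ only for idempotents. One calls $S$ \emph{congruence-free} if its only congruences are equality and the universal relation.

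If $S$ has a zero, its \emph{contracted algebra} $K_0S$ has basis $S\setminus\{0\}$ and the product induced from $S$, with the two zeros identified. The \emph{support} of $a\in K_0S$ is the set $\supp(a)$ of basis elements occurring in $a$. Following~\cite{SS}, we call $a$ \emph{singular} if for every $0\neq e\in E(S)$ there is $0\neq f\leq e$ with $af=0$.

\section{Simplicity of groupoid algebras}\label{s:groupoid}

In this section $\G$ is an arbitrary ample groupoid.

\subsection{The singular ideal}
We begin with a known description of singular functions, cf.~\cite[Lemma~3.2 and Proposition~3.7]{CEPSS} and~\cite{KM}. Recall that the boundary of an open set is nowhere dense, as is any finite union of nowhere dense sets.

\begin{Prop}\label{p:singular}
A function $f\in K\G$ is singular if and only if $r(\supp(f))$ is nowhere dense in $\G^0$, and likewise with $d$ in place of $r$. Consequently, $\sing K$ is a proper ideal.
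\end{Prop}
\begin{proof}
Let $f=\sum_{i=1}^n c_i\chi_{U_i}$, with $U_i\in\Gamma$, be singular. Away from the boundaries of the $U_i$ it is locally constant, and hence zero. Thus $\supp(f)$ is nowhere dense. Since $r$ maps each $U_i$ homeomorphically onto an open set, $r(\supp(f))=\bigcup_i r(\supp(f)\cap U_i)$ is nowhere dense. The converse holds because $r$ is open, and the same arguments apply to $d$.

Now $\sing K$ is an ideal because $\supp(f+g)\subseteq\supp(f)\cup\supp(g)$ and
\[r(\supp(fg))\subseteq r(\supp(f)),\qquad d(\supp(gf))\subseteq d(\supp(f)).\]
It is proper because it contains no $\chi_V$ with $V\in\E$.
\end{proof}

\subsection{The uniqueness theorem}
The next lemma is the heart of the proof.

\begin{Lem}\label{l:shrink}
Suppose that $\G$ is topologically free, and let $U_1,\ldots,U_n\in\Gamma$ and $V\in\E$. Then there is $W\in\E$ with $W\subseteq V$ and $WU_iW\in\{\emptyset,W\}$ for all $i$.
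\end{Lem}
\begin{proof}
The condition $WU_iW\in\{\emptyset,W\}$ persists when $W$ is made smaller, so it is enough to treat a single $U\in\Gamma$.

If $U$ meets $V$, choose $W\in\E$ inside $U\cap V$. Then $WUW=W$, as $d$ is injective on $U$. If $VUV=\emptyset$, take $W=V$. In the remaining case, $VUV$ is a non-empty open set containing no unit, so by topological freeness it contains an arrow $\gamma$ with $d(\gamma)\neq r(\gamma)$. Since $\G^0$ is Hausdorff, there is $B\in\Gamma$ with $\gamma\in B\subseteq VUV$ and $d(B)\cap r(B)=\emptyset$. Put $W=d(B)$. Then $UW=B$, and so $WUW=WB=\emptyset$.
\end{proof}

\begin{Thm}[Uniqueness]\label{t:unique}
If $\G$ is topologically free, then every ideal $J\nsubseteq\sing K$ of $K\G$ contains $\chi_W$ for some $W\in\E$.
\end{Thm}
\begin{proof}
Choose a non-singular $f\in J$ and a non-empty $B\in\Gamma$ inside $\supp(f)$. The element $g=f\chi_{B^{-1}}$ of $J$ satisfies $g(r(\beta))=f(\beta)\neq0$ for all $\beta\in B$. Write $g=\sum_{i=1}^nc_i\chi_{U_i}$ with $U_i\in\Gamma$, and apply Lemma~\ref{l:shrink} with $V=r(B)$. Then
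\[\chi_Wg\chi_W=\sum_{i=1}^nc_i\chi_{WU_iW}=c\chi_W\]
for some $c\in K$. Evaluating at any $x\in W$ gives $c=g(x)\neq0$. Hence $\chi_W\in J$.
\end{proof}

Minimality now enters in the usual way, as in~\cite[Proposition~3.4]{St16}.

\begin{Cor}\label{c:maximal}
If $\G$ is minimal and topologically free, then $\sing K$ contains every proper ideal of $K\G$.
\end{Cor}
\begin{proof}
Let $J\nsubseteq\sing K$ be an ideal, take $\chi_W\in J$ as in Theorem~\ref{t:unique}, and let $U\in\Gamma$. Every orbit meets $W$, so the compact set $d(U)$ is covered by finitely many sets $d(B_j)$ with $B_j\in\Gamma$ and $r(B_j)\subseteq W$. Each $\chi_{d(B_j)}=\chi_{B_j^{-1}}\chi_W\chi_{B_j}$ lies in $J$. Write $d(U)$ as a disjoint union of compact open sets $V_j\subseteq d(B_j)$. Then $\chi_U=\sum_j\chi_{UV_j}\chi_{d(B_j)}\in J$. Thus $J=K\G$.
\end{proof}

\subsection{Simplicity}
For the converse we need proper ideals containing $\sing K$. Each orbit provides one.

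\begin{Prop}\label{p:orbit}
For every orbit $\Orb$, there is a proper ideal $P_{\Orb}$ of $K\G$ containing:
\begin{enumerate}
\item every singular function;
\item $\chi_V$, for each $V\in\E$ disjoint from $\Orb$;
\item $\chi_U-\chi_{d(U)}$, for each $U\in\Gamma$ contained in $\Is(\G)$.
\end{enumerate}
\end{Prop}
\begin{proof}
Let $M$ be the space of locally constant functions $\G^0\to K$. For $f\in K\G$ and $\varphi\in M$, put
\[(f\cdot\varphi)(x)=\sum_{r(\gamma)=x}f(\gamma)\varphi(d(\gamma)).\]
If $U\in\Gamma$, then $\chi_U\cdot\varphi$ equals $\varphi\circ d\circ(r|_U)^{-1}$ on the clopen subset $r(U)$ of $\G^0$ and is zero elsewhere. Hence $f\cdot\varphi\in M$ for all $f$, and the convolution formula shows that $M$ is a $K\G$-module. The functions vanishing on $\Orb$ form a submodule $N$. Let $P_{\Orb}$ be the annihilator of $M/N$.

If $f$ is singular, then the locally constant function $f\cdot\varphi$ vanishes off $r(\supp(f))$, which is nowhere dense by Proposition~\ref{p:singular}. So $f\cdot\varphi=0$, proving (1). If $U\in\Gamma$ lies in $\Is(\G)$, and in particular if $U\in\E$, then $\chi_U$ acts on $M$ as pointwise multiplication by $\chi_{d(U)}$. This proves (2) and (3). It also shows that $\chi_V\cdot1\notin N$ when $V\in\E$ meets $\Orb$, so $P_{\Orb}$ is proper.
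\end{proof}

We can now prove the two main theorems.

\begin{proof}[Proof of Theorem~A$^\prime$]
If $\G$ is minimal and topologically free, then $K\G/\sing K$ is simple by Proposition~\ref{p:singular} and Corollary~\ref{c:maximal}.

Conversely, suppose that $K\G/\sing K$ is simple. Then $P_{\Orb}=\sing K$ for every orbit $\Orb$, by Proposition~\ref{p:orbit}(1). No $\chi_V$ with $V\in\E$ is singular, so by (2) every orbit meets every $V\in\E$. Thus $\G$ is minimal. If $U\in\Gamma$ is contained in $\Is(\G)\setminus\G^0$, then $\chi_U-\chi_{d(U)}$ is singular by (3) and equals $1$ on $U$, whence $U=\emptyset$. Thus $\G$ is topologically free.
\end{proof}

\begin{proof}[Proof of Theorem~A]
Effective groupoids are topologically free, so the conditions are sufficient by Theorem~A$^\prime$. If $K\G$ is simple, then the proper ideals $\sing K$ and $P_{\Orb}$ are zero. Hence $\G$ is minimal by Theorem~A$^\prime$, and Proposition~\ref{p:orbit}(3) gives $U=d(U)\subseteq\G^0$ for every $U\in\Gamma$ contained in $\Is(\G)$. Therefore $\G$ is effective.
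\end{proof}

\section{Simplicity of inverse semigroup algebras}\label{s:semigroup}

Fix an inverse semigroup $S$ with zero. We follow the plan of the previous section, with idempotents in place of compact open sets.

\begin{Prop}\label{p:singularS}
The singular elements form a proper ideal of $K_0S$.
\end{Prop}
\begin{proof}
The equation $af=0$ persists when $f$ is made smaller, so the singular elements form a left ideal. Let $a$ be singular, $s\in S$ and $0\neq e\in E(S)$. If $se=0$, then $(as)e=0$. Otherwise $ses^*\neq0$, and we choose $0\neq h\leq ses^*$ with $ah=0$. Put $f=s^*hs$. Then $f\leq e$, and $f\neq0$ since $sfs^*=h$. Moreover, $asf=ahs=0$. Hence $as$ is singular. Finally, no non-zero element of $E(S)$ is singular.
\end{proof}

For the analogue of Lemma~\ref{l:shrink} we use the syntactic congruence of $\{0\}$, a standard tool in the study of congruence-free inverse semigroups; see~\cite{Primer}. It is defined by $s\equiv t$ if, for all $u,v\in S$, one has $usv=0$ exactly when $utv=0$. It is not universal, since no non-zero idempotent is equivalent to $0$.

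\begin{Lem}\label{l:shrinkS}
Suppose that $S$ is congruence-free, and let $s_1,\ldots,s_n\in S$ and $0\neq e\in E(S)$. Then there is $0\neq f\leq e$ with $fs_if\in\{0,f\}$ for all $i$.
\end{Lem}
\begin{proof}
As before, it is enough to treat a single $s\in S$. Replacing $s$ by $ese$, we may assume that $s=ese$. Suppose that $fsf\neq0$ for all $0\neq f\leq e$. We show that $s=e$, so that $f=e$ will do.

Let $p,q\in E(S)$. We claim that $psq\neq0$ if and only if $peq\neq0$. If $f=peq$ is non-zero, then $f(psq)f=fsf\neq0$. Conversely, if $psq\neq0$, put $f=(psq)^*(psq)=s^*psq$. Then $0\neq f\leq eq$ and $sf=psq$. Hence $fpsq=fsf\neq0$, so $0\neq fp\leq peq$. This proves the claim.

For any $u,x,v\in S$, we have $uxv=0$ if and only if $(u^*u)x(vv^*)=0$. So the claim says that $s\equiv e$. As $S$ is congruence-free, $s=e$.
\end{proof}

\begin{Thm}\label{t:maximalS}
If $S$ is congruence-free, then every non-singular element $a$ generates $K_0S$ as an ideal.
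\end{Thm}
\begin{proof}
Choose $0\neq e\in E(S)$ such that $af\neq0$ for all $0\neq f\leq e$. By Lemma~\ref{l:shrinkS}, there is $0\neq f\leq e$ with $ft^*sf\in\{0,f\}$ for all $s,t\in\supp(a)$.

Let $u,v\in\supp(af)$. Both lie in $\supp(a)f$, so $u^*v\in\{0,f\}$, and in particular $u^*u=f$. If $u^*v=f$, then also $v^*u=f$, so $u=uu^*v$ and $v=vv^*u$. In that case $u=uu^*vv^*u=vv^*u=v$. Thus $u^*v=0$ whenever $u\neq v$.

Since $af\neq0$, some $u$ occurs in $af$ with a coefficient $c\neq0$, and we get $u^*af=cf$. So the ideal generated by $a$ contains $SfS$. The congruence that collapses $SfS$ to a point identifies $f$ with $0$ and must therefore be universal. Hence $SfS=S$.
\end{proof}

\begin{proof}[Proof of Theorem~B]
Sufficiency is immediate from Theorem~\ref{t:maximalS}. Suppose that $K_0S$ is simple. Then it has no non-zero singular elements, by Proposition~\ref{p:singularS}. A congruence $\rho$ that is not universal induces a non-zero homomorphism $K_0S\to K_0(S/\rho)$. This homomorphism must be injective, and so $\rho$ is equality.
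\end{proof}

\section{Change of field and the singular ideal}\label{s:field}

Let $\G$ again be an ample groupoid. By Theorem~A, the field affects simplicity of $K\G$ only through the vanishing of $\sing K$. This is analyzed in~\cite{SS} by treating Galois, purely inseparable and purely transcendental extensions in turn, and a criterion for vanishing over any ring is given in~\cite{BGHL}. We use instead that composing a function with an additive map cannot enlarge its support.

Write $\mathbb Z\G$ for the $\mathbb Z$-span in $\mathbb Q\G$ of the $\chi_U$ with $U\in\Gamma$. The following lemma is deduced in~\cite{SS} from the presentation of Steinberg algebras. We prove it by the familiar method of moving part of a function from one bisection to another.

\begin{Lem}\label{l:divide}
If $p$ is a prime and $f\in\mathbb Z\G$ takes values in $p\mathbb Z$, then $f/p\in\mathbb Z\G$.
\end{Lem}
\begin{proof}
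For $U\in\Gamma$, let $A(U)\subseteq\mathbb Z\G$ consist of the locally constant functions $U\to\mathbb Z$, extended by zero. Write $f=f_1+\cdots+f_n$ with $f_i\in A(U_i)$. We induct on $n$, the case $n=0$ being trivial.

The set $C=\{\gamma\in U_n: p\nmid f_n(\gamma)\}$ is compact, open and Hausdorff, and by hypothesis it is covered by $U_1,\ldots,U_{n-1}$. So it is a disjoint union of compact open sets $C_i\subseteq U_i$ with $i<n$. Each $C_i$ is clopen in the Hausdorff spaces $U_i$ and $U_n$, and hence $f_n|_{C_i}\in A(U_i)\cap A(U_n)$. Moving this function from $f_n$ to $f_i$ for each $i$, we may assume that $f_n$ takes values in $p\mathbb Z$. Then $f_n/p\in A(U_n)$, and the inductive hypothesis applies to $f-f_n$.
\end{proof}

\begin{Thm}
Whether $\sing K=0$ depends only on the characteristic of $K$. If this holds in some positive characteristic, then it holds in characteristic $0$. The same two statements are true of simplicity of $K\G$.
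\end{Thm}
\begin{proof}
Let $k$ be the prime field of $K$. Clearly $\sing k\subseteq\sing K$. Given a non-zero $f=\sum_ic_i\chi_{U_i}$ in $\sing K$, choose a $k$-linear map $\lambda\colon K\to k$ that is non-zero on some value of $f$. Then $\lambda\circ f=\sum_i\lambda(c_i)\chi_{U_i}$ is a non-zero element of $k\G$ with support inside $\supp(f)$. Hence $\sing k\neq0$, which proves the first statement.

Now let $0\neq f\in\sing{\mathbb Q}$ and let $p$ be a prime. After clearing denominators and applying Lemma~\ref{l:divide} as often as needed, we may assume that $f\in\mathbb Z\G$ and that some value of $f$ is not divisible by $p$. Its reduction modulo $p$ is then a non-zero element of $\sing{\mathbb F_p}$. This proves the second statement, and the third follows from Theorem~A.
\end{proof}

\end{document}
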